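# A short proof of the relatively ergodic Mackey–Zimmer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edeko, Jamneshan and Kreidler proved, for arbitrary groups and probability spaces, that a relatively ergodic extension has relative discrete spectrum if and only if it is a skew-product by a bundle $H/U$ of compact homogeneous spaces. We give a short proof of their theorem, including all its refinements. The idea is to reduce one unitary cocycle twice. Reducing it over the factor gives $H$. Reducing it again over the extension gives $U$ and the isomorphism.

## 1. The theorem

### Definitions

We use the definitions of [EJK]. Throughout, $G$ is an arbitrary discrete group. Compact spaces are Hausdorff, and measures on them are Radon probability measures.

A *system* $(\mathrm X;T)$ is a probability space with an action of $G$ on its measure algebra or, equivalently, by Markov lattice isomorphisms of $L^2(\mathrm X)$. An *extension* is an equivariant Markov embedding $J\colon L^2(\mathrm Y)\to L^2(\mathrm X)$. It is *relatively ergodic* if its range contains all invariant functions. It has *relative discrete spectrum* if the union of the finitely generated invariant $L^\infty(\mathrm Y)$-submodules of $L^\infty(\mathrm X)$ is dense in $L^2(\mathrm X)$. Two extensions are *isomorphic* if they are intertwined by isomorphisms of their upper and lower systems.

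The *fixed factor* of a compact $G$-space $W$ is the quotient $q\colon W\to M$ for which $C(M)$ pulls back to the algebra of invariant continuous functions.

A *group bundle* is a continuous surjection $p\colon H\to M$ of compact spaces whose fibres $H_m$ are groups, with continuous multiplication, inversion and unit section. It is *open* if $p$ is an open map. A *subgroup bundle* is a closed set $U\subseteq H$ whose fibres are subgroups. It is *open* if $p|_U$ is open, and *core-free* if no $U_m$ contains a nontrivial normal subgroup of $H_m$. The space $H/U=\bigcup_m H_m/U_m$ is the quotient of $H$ by a closed equivalence relation. It is therefore compact, and $H$ acts on it continuously, fibre by fibre.

A *cocycle* is a continuous map $c\colon G\times W\to H$ with
$$c(t,w)\in H_{q(w)},\qquad c(st,w)=c(s,tw)\,c(t,w).$$
Its *graph* is the set of triples $(w,tw,c(t,w))$ in the compact groupoid $W\times_MW\times_MH$, whose operations are
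$$(w',w'',h')(w,w',h)=(w,w'',h'h),\qquad (w,w',h)^{-1}=(w',w,h^{-1}).$$
The cocycle is *ergodic* if the only closed, product-stable subset containing its graph is the whole groupoid.

Let $L$ be a compact $G$-space with fixed factor $q\colon L\to M$ and invariant measure $\mu_L$. Let $H\to M$ be an open group bundle, $U$ a subgroup bundle, and $c\colon G\times L\to H$ a cocycle. The associated *skew-product* is the extension $L\times_MH/U\to L$ with action and measure
$$t(l,hU)=(tl,c(t,l)hU),\qquad \mu_c(F)=\int_L\int_{H_{q(l)}}F(l,hU)\,dh\,d\mu_L(l).$$
Here $dh$ is normalized Haar measure. For continuous $F$, the inner integral is continuous in $l$ by Lemma 1 below.

**Theorem** ([EJK, Theorems 1.2 and 5.11]). *For a relatively ergodic extension $J$, the following are equivalent.*

**(a)** *$J$ has relative discrete spectrum.*

**(b)** *$J$ is isomorphic to a skew-product in which $H$ and $U$ are open and $\mu_L$ has full support.*

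*Moreover, in (b) one can take $U$ core-free, $c$ ergodic, and $\mu_L$ normal, meaning that $C(L)\to L^\infty(L,\mu_L)$ is bijective.*

### Previous work

For ergodic systems on standard spaces, the theorem goes back to Mackey [Ma] and Zimmer [Zi]. Ellis [El] removed the countability assumptions in the ergodic case. Jamneshan and Tao [JT] and Jamneshan [Ja] gave another proof of that case. Austin [Au] treated relatively ergodic extensions under countability assumptions.

The general theorem is due to Edeko, Jamneshan and Kreidler [EJK], and theirs is the only proof I know. The recent paper [AHK] refers to [Au] and [EJK] for the result and treats a different, topological problem for abelian group bundles.

The proof in [EJK] first develops a Peter–Weyl theory for group bundles, using groupoid C\*-algebras, the topology of the dual, and Banach bundles. Combined with Serre–Swan duality, this gives (b)⇒(a). For (a)⇒(b), it builds an intermediate topological model using Kaplansky–Hilbert modules and applies the theory of uniform enveloping semigroupoids. There $U$ arises as a bundle of point stabilizers. Its openness needs a separate argument, which uses the bundle Peter–Weyl theory again and an extension lemma for invariant modules.

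### What is new

The contribution is the proof, which uses none of the theories just listed. Its main new step is to construct $U$ by **reducing the same cocycle a second time, over the Stone space of $\mathrm X$**. Then $U$ is open for the same reason as $H$, and the transfer function of the second reduction gives the isomorphism. In particular, (a)⇒(b) needs no representation theory and no intermediate model. For (b)⇒(a), a short averaging argument replaces the analysis of the dual bundle.

The auxiliary statements have antecedents, which are credited where they occur, and all are proved here. The topological classification and the results on the dual bundle in [EJK] are of independent interest. They are neither used nor reproved.

### Tools

A compact space is *Stonean* if the closure of every open set is open. In such a space the clopen sets form a base, and disjoint open sets have disjoint closures. Besides basic topology and measure theory, we use three classical facts.

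1. **Stone models** [EFHN, §§12.3–12.4]. The Gelfand spectrum $X$ of $L^\infty(\mathrm X)$ is Stonean and carries a fully supported measure $\mu$ with $L^\infty(\mathrm X)\cong C(X)=L^\infty(X,\mu)$, preserving integrals. By Gelfand duality, actions become actions by homeomorphisms, and extensions become continuous, equivariant, measure-preserving surjections.
2. **Gleason's theorem** [Gl]. A continuous surjection from a compact space onto a Stonean space has a continuous section.
3. **The Peter–Weyl theorem.** The finite-dimensional continuous unitary representations of a compact group separate its points. This is needed only for (b)⇒(a).

We also record the standard continuity of fibre integrals. For part (ii), compare [Re, Lemma 1.3].

**Lemma 1.** (i) *Let $Z,Z'$ be compact spaces over $M$, and let $F\in C(Z\times_MZ')$. Then $\int F(z,z')\,d\nu(z')$ is jointly continuous in $(z,\nu)$. Here $\nu$ ranges over the measures on $Z'$ carried by the fibre over the base point of $z$, with the weak\* topology.*

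(ii) *In an open group bundle $H\to M$, the Haar measure $\lambda_m$ of $H_m$ depends continuously on $m$.*

*Proof.* (i) Extend $F$ to $Z\times Z'$ by Tietze's theorem. Then $z\mapsto F(z,\cdot)$ is continuous in the uniform norm.

(ii) By weak\* compactness, it suffices to show that $m_\alpha\to m$ and $\lambda_{m_\alpha}\to\lambda$ imply $\lambda=\lambda_m$. The limit $\lambda$ is carried by $H_m$. Given $h\in H_m$, openness provides, along a subnet, elements $h_\alpha\in H_{m_\alpha}$ tending to $h$. By (i), the identity $(h_\alpha)_*\lambda_{m_\alpha}=\lambda_{m_\alpha}$ passes to the limit. So $\lambda$ is left invariant. ∎

## 2. Reducing a cocycle

The following is a form of Mackey's reduction of a cocycle to its range. The use of Gleason's theorem for this purpose goes back to [El] and [JT]. Step 1 adapts the groupoid construction in [EJK, Theorem 4.23] to an arbitrary cocycle. Step 2 is a direct topological proof of a fact obtained through Haar measures in [EJK, Lemma 4.27].

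**Proposition 2.** *Let $W$ be a Stonean $G$-space with fixed factor $q\colon W\to M$. Let $p\colon K\to M$ be a group bundle and $u\colon G\times W\to K$ a cocycle. Then there are an open subgroup bundle $H\subseteq K$ and a continuous map $b\colon W\to K$, with $b(w)\in K_{q(w)}$, such that*
$$c(t,w)=b(tw)^{-1}u(t,w)\,b(w)$$
*is an ergodic cocycle into $H$.*

*Proof.* If $O\subseteq W$ is open, then $\overline{GO}$ is clopen and invariant. So it is the preimage of a clopen subset of $M$, which must be $q(\overline{GO})=\overline{q(O)}$. Taking $O$ clopen shows that $q$ is open. Taking $O$ to be the preimage of an open set shows that $M$ is Stonean.

*Step 1: construction.* Let $\mathcal S\subseteq W\times_MW\times_MK$ be the smallest closed, product-stable set containing the graph of $u$. The graph contains all units $(w,w,1)$ and is stable under inversion, so the same holds for $\mathcal S$.

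The projection $R$ of $\mathcal S$ to $W\times W$ is therefore a closed equivalence relation containing the orbit relation. Continuous functions on the compact space $W/R$ separate its points and pull back to invariant functions on $W$. Hence $R=W\times_MW$.

By Gleason's theorem, $q$ has a continuous section $\tau$. The compact set $\{(w,k):(\tau q(w),w,k)\in\mathcal S\}$ projects onto $W$. So Gleason's theorem also gives a continuous $b$ with
$$(\tau q(w),w,b(w))\in\mathcal S\qquad(w\in W).$$
Define a subgroup bundle by $H_m=\{k\in K_m:(\tau m,\tau m,k)\in\mathcal S\}$. Composing with the triples just chosen and their inverses gives
$$(w,w',k)\in\mathcal S\iff b(w')^{-1}k\,b(w)\in H.$$
Thus the topological groupoid automorphism $(w,w',k)\mapsto(w,w',b(w')^{-1}k\,b(w))$ carries $\mathcal S$ onto $W\times_MW\times_MH$. It also carries the graph of $u$ onto the graph of $c$. So $c$ is an ergodic cocycle into $H$.

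*Step 2: openness.* Let $\Gamma\subseteq H$ consist of all products
$$c(t_1,w_1)\cdots c(t_n,w_n),\qquad q(w_1)=\dots=q(w_n).$$
For open $V\subseteq H$, put $O_V=p(\Gamma\cap V)$. This set is open. Indeed, a product lying in $V$ stays in $V$ when the $w_j$ vary in small open neighbourhoods $W_j$ while keeping a common base point, and $\bigcap_jq(W_j)$ is open. Note also that
$$h\in\overline\Gamma\cap V\ \Longrightarrow\ p(h)\in\overline{O_V}.\tag{1}$$

Let $h,h'\in\overline\Gamma$ lie in the same fibre, and let $V,V'$ be open neighbourhoods of them. By (1), the closures of $O_V$ and $O_{V'}$ meet. Since $M$ is Stonean, $O_V$ and $O_{V'}$ themselves meet, so $\Gamma$ meets the fibrewise product $VV'$. As $V,V'$ were arbitrary, $hh'\in\overline\Gamma$. Ergodicity, applied to $W\times_MW\times_M\overline\Gamma$, now gives $\overline\Gamma=H$.

Finally, every neighbourhood of a point $h\in H$ contains $\overline V$ for some open $V\ni h$. The compact set $p(\overline V)$ contains $\overline{O_V}$, which is open and contains $p(h)$ by (1). Hence $p|_H$ is open. ∎

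## 3. Proof of (a)⇒(b), with the refinements

Let $\pi\colon(X,\mu)\to(L,\mu_L)$ be the Stone model of $J$. In particular, $\mu_L$ is normal and fully supported. Let $q\colon L\to M$ be the fixed factor of $L$. By relative ergodicity,
$$q\pi\colon X\to M\ \text{ is the fixed factor of }X.\tag{2}$$

We regard functions on $L$ as functions on $X$ and write $E$ for the conditional expectation. It maps $C(X)$ to $C(L)$, so $\mu_l(f)=(Ef)(l)$ defines measures $\mu_l$ on $X$ that depend continuously on $l$. The usual properties of $E$ give
$$\pi_*\mu_l=\delta_l,\qquad t_*\mu_l=\mu_{tl},\qquad \mu=\int\mu_l\,d\mu_L(l).$$
Continuous functions on $X$ or $L$ that agree almost everywhere agree everywhere. For this reason, an uncountable $G$ causes no difficulty with null sets.

### 3.1. Unitary coordinates

We begin with the usual orthonormalization of invariant modules (compare [Zi], [El]). A *frame* consists of a clopen set $A\subseteq M$, a continuous column vector $e\colon X\to\mathbb C^d$, and a continuous cocycle $u\colon G\times L\to\mathcal U(d)$ into the unitary group, such that

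- $e(tx)=u(t,\pi x)\,e(x)$ for all $t$ and $x$;
- $E(ee^*)=I$ over $A$;
- $e=0$ and $u=I$ over $M\setminus A$.

**Lemma 3.** *Every finitely generated invariant $C(L)$-submodule of $C(X)$ lies in the $C(L)$-span of the coordinates of frames.*

*Proof.* Let $f$ be a column of $n$ generators, so that $f\circ t=a_tf$ for matrices $a_t$ over $C(L)$. The Gram matrix $g=E(ff^*)$ satisfies $g\circ t=a_tga_t^*$. Using this for $t$ and $t^{-1}$ shows that the rank of $g$ is invariant. Fix $1\le d\le n$. Up to a null set, $\{\operatorname{rank}g=d\}$ is then $q^{-1}(A)$ for a clopen $A\subseteq M$. We work almost everywhere over $A$.

Write $g=rr^*$, where $r$ is a bounded measurable $n\times d$ matrix of rank $d$. For example, take $r=g^{1/2}z$, where the columns of $z$ are the orthonormal basis of the range of $g$ obtained by Gram–Schmidt from the columns of $g$. Put
$$w=(r^*r)^{-1}r^*,\qquad e=wf.$$
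Since $wr=I$, we have $E(ee^*)=wgw^*=I$. Here $w$ may be unbounded, so one computes first on the sets $\{\|w\|\le N\}$; monotone convergence then gives $e\in L^2$. Likewise, $f-re=(I-rw)f$ has Gram matrix $0$, so $f=re$. Therefore
$$e\circ t=u_te,\qquad\text{where } u_t=(w\circ t)\,a_t\,r\ \text{ and }\ u_tu_t^*=(wgw^*)\circ t=I.$$
Thus $|e|$ is invariant. By relative ergodicity it is a function on $L$, and so $|e|^2=E|e|^2=d$. In particular, $e$ is bounded.

Set $e=0$, $r=0$ and $u_t=I$ over $M\setminus A$, and take continuous representatives. Over $A$, multiplying $u_{st}e=(u_s\circ t)u_te$ by $e^*$ and applying $E$ gives the cocycle identity. So we have a frame, and $re=1_{q^{-1}(A)}f$. Summing over $d$ recovers $f$, because $f=0$ almost everywhere on $\{g=0\}$. ∎

Let $(A_i,e_i,u_i)_i$ be the family of all frames, with dimensions $d_i$. Define the group bundle
$$K=\Big\{(m,(k_i)_i)\in M\times\prod_i\mathcal U(d_i):\ k_i=I\text{ whenever }m\notin A_i\Big\},$$
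and let $\rho_i\colon K\to\mathcal U(d_i)$ be the coordinate maps. The frames combine into a single cocycle $u(t,l)=(q(l),(u_i(t,l))_i)$ into $K$.

### 3.2. The two reductions

Apply Proposition 2 to $u$ on $L$. We obtain an open subgroup bundle $H\subseteq K$, a continuous map $b\colon L\to K$ over $M$, and an ergodic cocycle
$$c(t,l)=b(tl)^{-1}u(t,l)\,b(l)\quad\text{into }H.$$

By (2), we may apply Proposition 2 again, to the cocycle $(t,x)\mapsto c(t,\pi x)$ on $X$ with values in $H$. We obtain an open subgroup bundle $U\subseteq H$, a continuous map $\beta\colon X\to H$ over $M$, and an ergodic cocycle
$$\gamma(t,x)=\beta(tx)^{-1}c(t,\pi x)\,\beta(x)\quad\text{into }U.$$

Define
$$\Phi\colon X\to L\times_MH/U,\qquad \Phi(x)=(\pi x,\beta(x)U).$$
This is a continuous map over $L$. It is equivariant because $\gamma$ takes values in $U$. It remains to show that $\Phi$ induces an isomorphism and that $U$ is core-free.

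### 3.3. Verification

**$\Phi$ preserves measure.** Let $\nu_l$ be the image of $\mu_l$ under $x\mapsto\beta(x)U$. It is carried by $H_{q(l)}/U_{q(l)}$, depends continuously on $l$, and satisfies $\nu_{tl}=c(t,l)_*\nu_l$. The set
$$\{(l,l',h)\in L\times_ML\times_MH:\ h_*\nu_l=\nu_{l'}\}$$
is closed by Lemma 1(i), is product-stable, and contains the graph of $c$. By ergodicity of $c$, it is the whole groupoid. Taking $l'=l$ shows that $\nu_l$ is the unique $H_{q(l)}$-invariant measure on $H_{q(l)}/U_{q(l)}$. Integrating over $l$ gives $\Phi_*\mu=\mu_c$. Each $\nu_l$ has full support in its fibre, so $\Phi$ is also surjective.

**$\Phi$ induces an isomorphism.** For each frame, put
$$v_i(x)=\rho_i\big(b(\pi x)\beta(x)\big)^{-1}e_i(x).$$
The definitions of $c$ and $\gamma$ give $v_i(tx)=\rho_i(\gamma(t,x))\,v_i(x)$. Hence the closed, product-stable set
$$\{(x,x',k)\in X\times_MX\times_MU:\ v_i(x')=\rho_i(k)v_i(x)\}$$
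contains the graph of $\gamma$. By ergodicity of $\gamma$, it is the whole groupoid. So on the fibre of $X$ over $m\in M$, the function $v_i$ is a constant vector $\xi_i(m)$, and this vector is fixed by $\rho_i(U_m)$. Consequently
$$e_i(x)=\rho_i(b(\pi x))\,\rho_i(\beta(x))\,\xi_i(q\pi x)\tag{3}$$
depends only on $\Phi(x)$. As $\Phi$ is a quotient map, $e_i$ is the pullback of a continuous function.

The range of the equivariant Markov embedding
$$L^2(\mu_c)\to L^2(\mu),\qquad F\mapsto F\circ\Phi,$$
therefore contains the $C(L)$-span of the coordinates of all frames. By (a) and Lemma 3, this span is dense. The embedding is an isometry, so it is onto. Thus $J$ is isomorphic to the skew-product.

**$U$ is core-free.** Suppose $h$ lies in a normal subgroup of $H_m$ contained in $U_m$. Choose $l$ over $m$. For $x\in\pi^{-1}(l)$ we have $\beta(x)^{-1}h\beta(x)\in U_m$. By (3), $\rho_i(h)$ therefore fixes all the vectors
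$$\rho_i(\beta(x))\,\xi_i(m)=\rho_i(b(l))^{-1}e_i(x),\qquad x\in\pi^{-1}(l).$$
If $m\in A_i$, these vectors span $\mathbb C^{d_i}$ because $\int e_ie_i^*\,d\mu_l=I$, and so $\rho_i(h)=I$. If $m\notin A_i$, then $\rho_i(h)=I$ by the definition of $K$. Hence $h=1$.

This proves (a)⇒(b) with $H$ and $U$ open, $U$ core-free, $c$ ergodic and $\mu_L$ normal. ∎

## 4. Proof of (b)⇒(a)

We need only that a representation of one fibre extends to nearby fibres. This is an instance of the stability of representations of compact groups [GKR], [HK]. The averaging scheme below is that of Trentinaglia [Tr], who proves a local extension theorem for proper groupoids. We give the proof in our case.

**Lemma 4.** *Let $p\colon H\to M$ be an open group bundle, and let $\sigma\colon H_{m_0}\to\mathcal U(d)$ be a continuous representation. For some compact neighbourhood $N$ of $m_0$, it extends to a continuous map $\rho\colon p^{-1}(N)\to\mathbb C^{d\times d}$ that is multiplicative on each fibre.*

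*Proof.* The *defect* of a matrix-valued map $\rho$ is $\sup\|\rho(gh)-\rho(g)\rho(h)\|$, taken over all $g,h$ in a common fibre of its domain. Extend $\sigma$ to a continuous map $\rho_0$ by Tietze's theorem. By compactness, over a sufficiently small compact neighbourhood $N$ of $m_0$, the defect of $\rho_0$ is at most $1/32$ and $|\rho_0(g)\xi|\ge\frac34|\xi|$ for all $g$ and $\xi$. We work over $N$.

Suppose $\rho$ is continuous, has defect at most $\delta\le1/32$, and satisfies $\|\rho(g)^{-1}\|\le2$ for all $g$. Put
$$\Delta(g,h)=\rho(gh)\rho(h)^{-1},\qquad \rho'(g)=\int_{H_{p(g)}}\Delta(g,h)\,dh.$$
Then $\rho'$ is continuous by Lemma 1, and it agrees with $\rho$ on any fibre where $\rho$ is multiplicative. From $\|\Delta(g,h)-\rho(g)\|\le2\delta$ we get
$$\|\rho'(g)-\rho(g)\|\le2\delta,\qquad\|\Delta(g,h)-\rho'(g)\|\le4\delta.$$
Since $\Delta(g_1g_2,h)=\Delta(g_1,g_2h)\Delta(g_2,h)$, invariance of Haar measure gives
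$$\rho'(g_1g_2)-\rho'(g_1)\rho'(g_2)=\int\big(\Delta(g_1,g_2h)-\rho'(g_1)\big)\big(\Delta(g_2,h)-\rho'(g_2)\big)\,dh.$$
So the defect of $\rho'$ is at most $16\delta^2\le\delta/2$.

Now iterate, setting $\rho_{n+1}=\rho_n'$. Inductively, $\rho_n$ has defect at most $2^{-n}/32$, and $\|\rho_{n+1}-\rho_n\|_\infty\le2^{-n}/16$. These increments sum to at most $1/8$, so the bound $\|\rho_n(g)^{-1}\|\le2$ persists. The uniform limit of the $\rho_n$ is the required extension. ∎

Now take a skew-product as in (b). Let $P=L\times_MH$, with the action $t(l,h)=(tl,c(t,l)h)$. Let $\mathcal A$ be the union of the finitely generated invariant $C(L)$-submodules of $C(P)$. Sums, products and conjugates of such modules are again such modules. So $\mathcal A$ is a self-adjoint algebra containing $C(L)$.

Given $\sigma$, $N$ and $\rho$ as in Lemma 4, choose $\chi\in C(M)$ with $\chi(m_0)=1$ and support in the interior of $N$. The function $F(l,h)=\chi(q(l))\rho(h)$, extended by zero, is continuous on $P$. It satisfies
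$$F\circ t=a_tF,$$
where $a_t$ is any continuous extension of $l\mapsto\rho(c(t,l))$ from $q^{-1}(N)$ to $L$. So the entries of $F$ lie in $\mathcal A$. By the Peter–Weyl theorem, these entries together with $C(L)$ separate the points of $P$. By the Stone–Weierstrass theorem, $\mathcal A$ is dense in $C(P)$.

Since $U$ is open, Lemma 1 shows that
$$(Qf)(l,hU)=\int_{U_{q(l)}}f(l,hk)\,dk$$
defines a contraction $Q\colon C(P)\to C(L\times_MH/U)$. It is $C(L)$-linear and equivariant. It is also onto, being a left inverse of the pullback. Hence $Q\mathcal A$ is dense in $C(L\times_MH/U)$, and so in $L^2(\mu_c)$, and it is a union of finitely generated invariant $C(L)$-modules. The $L^\infty(L,\mu_L)$-spans of these modules are finitely generated invariant submodules of $L^\infty(\mu_c)$. This proves (a). ∎
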